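\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{define}[theorem]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\gl}{\mathfrak{gl}}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}
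\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Sturm's separation theorem forces a hidden Hamiltonian structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arnold extended Sturm's separation theorem to Hamiltonian systems. We prove the converse. Given an arbitrary set of real matrices, consider all linear systems with coefficients in that set. The number of conjugate points is independent of the initial condition, up to a bounded error, if and only if it agrees, up to a bounded error, with a rational multiple of the classical Maslov index of a Hamiltonian system extracted by a fixed Riccati reduction. We obtain the same formula for the generalized Maslov index of Baird, Cornwell, Cox, Jones and Marangell on invariant Maslov--Arnold spaces, under a condition that holds for all irreducible families and all reaction--diffusion eigenvalue problems. As an application, a fully coupled reaction--diffusion model with distinct diffusivities and a stationary Turing instability preserves a Maslov--Arnold space with unbounded index if and only if it is skew-gradient.
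\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Two nonzero solutions of a scalar equation $u''+V(x)u=0$ have the same number of zeros on any interval, up to an error of one. This separation theorem of Sturm is the reason that counting zeros tells us about the equation, and not merely about one of its solutions. Arnold \cite{A67,A85} extended it to Hamiltonian systems, where zeros become conjugate points and are counted by the Maslov index.

Baird, Cornwell, Cox, Jones and Marangell \cite{BCCJM} asked whether the Hamiltonian hypothesis can be weakened. They defined an index on a large family of subsets of the Grassmannian, and left open the problem of finding and characterizing the families of systems whose trajectories stay in such a set. We show that a Sturm theory valid for a whole family of systems is always Hamiltonian, and we describe how the Hamiltonian structure can be concealed. We first make these terms precise.

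Fix $0<k<N$ and a subspace $P\subseteq\R^N$ of dimension $N-k$. Its \emph{train} is
\[
 \cZ_P=\big\{W\in Gr_k(\R^N): W\cap P\ne\{0\}\big\},
\]
and $\cZ_P^1$ is the smooth hypersurface on which $\dim(W\cap P)=1$. A \emph{class} is any set $\cA$ of real $N\times N$ matrices. Scalar matrices do not move subspaces, so we always adjoin $\pm I$ to $\cA$. An \emph{admissible system} is an equation
\begin{equation}\label{system}
 u'=A(x)u,\qquad 0\le x\le L,
\end{equation}
where $L$ is arbitrary and $A$ is piecewise continuous with values in $\cA$. Its fundamental matrix $\Phi(x)$, with $\Phi(0)=I$, lies in the connected Lie group $G$ whose Lie algebra $\fg$ is generated by $\cA$. A \emph{conjugate point} of $(A,W)$ is an $x$ with $\Phi(x)W\in\cZ_P$, and its multiplicity is $\dim(\Phi(x)W\cap P)$. A set of subspaces is \emph{invariant} if every such $\Phi(x)$ maps it into itself.

Each trajectory $\Phi(x)W$ stays in an orbit $\cO$ of $G$. Throughout, we assume that $\cO$ is not contained in the train. We call $(A,W)$ \emph{generic} if the trajectory crosses $\cO\cap\cZ_P$ transversely, in the sense of Section \ref{sec:words}. For each $A$ this holds for almost every $W\in\cO$.

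\begin{define}
A count $\nu(A,W)$ of conjugate points has the \emph{separation property} on $\cU\subseteq\cO$ if there is a constant $C$ such that
\begin{equation}\label{sep}
 |\nu(A,W)-\nu(A,W')|\le C
\end{equation}
for every admissible $A$ and all $W,W'\in\cU$ for which both pairs are generic.
\end{define}

This definition involves no symplectic form and no homotopy invariance. The structure that we will extract from it is the following.

\begin{define}
A \emph{Riccati reduction} of $\cA$ is a fixed splitting $\R^N=V_1\oplus\dots\oplus V_m$ for which every admissible fundamental matrix factors in $G$ as
\begin{equation}\label{LDU}
 \Phi(x)=\Phi_-(x)\Phi_0(x)\Phi_+(x),
\end{equation}
with $\Phi_0$ block diagonal and $\Phi_-$, $\Phi_+$ block lower and upper unitriangular. Let $\fg_0$ be the algebra of block diagonal elements of $\fg$. A \emph{hidden Hamiltonian structure} is a Riccati reduction together with a Lie algebra homomorphism $\rho\colon\fg_0\to\mathfrak{sp}(2r,\R)$ that takes matrices with real spectrum to matrices with real spectrum.
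\end{define}

Such a structure turns each admissible system into a Hamiltonian one,
\begin{equation}\label{hidden}
 \Psi'=\rho\big(B(x)\big)\Psi,\qquad \Psi(0)=I,\qquad B=\Phi_0'\Phi_0^{-1}.
\end{equation}
We write $\Mas_\rho(A)$ for the classical Maslov index \cite{RS} of $\Psi(x)\Lambda$ with respect to a fixed Lagrangian subspace $\Lambda$. With one block we simply have $B=A$. With two blocks, \eqref{LDU} requires that the solution of
\[
 \Xi'=A_{21}+A_{22}\Xi-\Xi A_{11}-\Xi A_{12}\Xi,\qquad\Xi(0)=0,
\]
never blows up, and then $B=\diag(A_{11}+A_{12}\Xi,\,A_{22}-\Xi A_{12})$. The spectral condition prevents $\rho$ from creating oscillation artificially.

Our main result (Theorem \ref{thm:main}) holds for every class. It says that \emph{the number $\nu$ of conjugate points has the separation property on an open invariant set $\cU\subseteq\cO$ if and only if there are a hidden Hamiltonian structure, an integer $q\ge1$ and a constant $C'$ such that
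\begin{equation}\label{formula}
 \big|q\,\nu(A,W)-\Mas_\rho(A)\big|\le C'
\end{equation}
for all generic pairs with $W\in\cU$.} The constant is independent of the system, the interval and the initial condition. The result and its proof have three consequences.
\begin{enumerate}
\item The generalized Maslov index of an invariant Maslov--Arnold space also satisfies \eqref{formula}, provided the class is regular (Theorem \ref{thm:MA}). Irreducible classes and reaction--diffusion eigenvalue problems are always regular.
\item If $\fg=\gl_N$, as happens whenever $\cA$ has an interior point, then an invariant Maslov--Arnold space with unbounded index exists precisely when a planar block splits off in positions $k$ and $k+1$. The index is then a multiple of the Pr\"ufer angle of this block, up to a bounded error (Theorem \ref{thm:gl}).
\item For fully coupled reaction--diffusion models with distinct diffusivities and a stationary Turing instability, such a space exists precisely in the skew-gradient case (Theorem \ref{thm:Turing}).
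\end{enumerate}

\begin{rem}
These are statements about all systems with coefficients in a given set. They do not restrict an index that is adapted to one particular equation, as is done in \cite{BCCJM}. Nor do they distinguish a bounded count from zero.
\end{rem}

The idea of the proof is that separation makes the mean number of conjugate points of a periodic system depend continuously on the coefficients. An ergodic argument confines this mean to a countable set determined by the Floquet multipliers. The mean is therefore constant under deformations that fix the arguments of the multipliers, and there are enough such deformations to compute it.

\subsection*{Outline of paper}
Section \ref{sec:background} reviews earlier work. In Section \ref{sec:classes} we construct a Riccati reduction for an arbitrary class. The converse to the separation theorem is proved in Section \ref{sec:count}, and Maslov--Arnold spaces are treated in Section \ref{sec:MA}. Section \ref{sec:app} contains the applications. Finally, Section \ref{sec:ex} shows by example that neither the Riccati reduction nor the regularity assumption can be omitted.

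\section{Background and motivation}\label{sec:background}

Consider a steady state $\bar u$ of $u_t=Du_{xx}+F(u)$, where $D=\diag(d_1,\dots,d_n)$ is positive. Its eigenvalue problem has the form \eqref{system}, with $N=2n$, $k=n$ and coefficient matrix
\begin{equation}\label{RD}
 A(V,\lambda)=\begin{pmatrix}0&D^{-1}\\ \lambda I-V&0\end{pmatrix},\qquad V=\nabla F(\bar u(x)).
\end{equation}
Suppose $QV$ is symmetric for a fixed invertible diagonal matrix $Q$. This is the \emph{skew-gradient} case of Yanagida \cite{Yan}, which for us includes gradient systems. Then \eqref{RD} preserves the symplectic form
\begin{equation}\label{omegaQ}
 \omega_Q\big((v_1,w_1),(v_2,w_2)\big)=v_1^TQw_2-w_1^TQv_2,
\end{equation}
and the Maslov index is available for every steady state at once; see for instance \cite{Corn}.

To go further, \cite{BCCJM} defines a \emph{Maslov--Arnold (MA) space}. This is a subset $\cM$ of the Grassmannian with an element $\alpha\in H^1(\cM;\Z)$ of infinite order and a co-orientation of $\cZ_P^1$ along $\cM\cap\cZ_P^1$. It is required that every smooth loop $\gamma$ in $\cM$ that meets the train only transversely, at points of $\cZ_P^1$, has intersection number $\langle\alpha,[\gamma]\rangle$. The definition is given there for $N=2k$, and we use it for all $k$. The main examples are the hyperplane spaces, on which two $k$-forms $\omega_1,\omega_2$ have no common zero, $P=\ker\omega_1$, and the index is the winding number of $[\omega_1:\omega_2]$ in $\R P^1$.

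Howard applied the hyperplane index to renormalized oscillation theory \cite{H22} and to waves on the line \cite{H23}. In these works, as in \cite{BCCJM}, invariance is a hypothesis to be checked case by case. Portaluri, Wu and Yang \cite{PWY} use a Brouwer degree in place of an intersection number. For the Hamiltonian theory we refer to \cite{A85,BOPW}. The converse studied in \cite{GM} is of a different kind, concerning scalar equations whose leading coefficient changes sign. We know of no earlier result that derives a symplectic structure from a separation theorem.

Several of our tools come from other areas. Lemma \ref{lem:ss} is a form of the theory of open semigroups of San Martin and Tonelli \cite{SMT}. San Martin and Santana \cite{SMS} used that theory to find the homotopy type of Lie semigroups in semisimple groups, and Lemma \ref{lem:close} is a quantitative relative of their result. Lemma \ref{lem:absorb} adapts an argument from linear control systems on Lie groups \cite{DS}. Lemma \ref{lem:label} uses the eigenfunction proof \cite{FKS,Pet} of Kesten's theorem on bounded remainder intervals. The classification of quasimorphisms in Lemma \ref{lem:symp} is known; see \cite{BG,BH}. We give proofs of all of these lemmas.

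\section{The structure of a class}\label{sec:classes}

In Section \ref{sec:words} we fix notation. In Section \ref{sec:Riccati} we construct the Riccati reduction, and in Section \ref{sec:regular} we introduce regular classes. Standard facts on algebraic and semisimple groups can be found in \cite{Borel,Knapp}.

\subsection{Words and generic trajectories}\label{sec:words}
A \emph{word} is a finite list of letters $A_i\in\cA$ with durations $t_i\ge0$, viewed as a piecewise constant system. Its monodromy is $g(w)=\Phi(L)$. We write $vw$ for $w$ followed by $v$, so that $g(vw)=g(v)g(w)$. In a \emph{continuous family} of words the letters are fixed and the durations vary continuously.

Let $S\subseteq G$ be the semigroup of monodromies of words. Let $S^\circ$ consist of those $g(w)$ for which the durations are positive and the map from durations to $G$ is a submersion at $w$. This set is open, and
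\begin{equation}\label{ideal}
 I\in\overline{S^\circ},\qquad \overline S\,S^\circ\,\overline S\subseteq S^\circ,
\end{equation}
where closures are taken in the Lie group $G$. The first statement is the accessibility theorem \cite{Kre}. For the second, it is clear that $SS^\circ S\subseteq S^\circ$. If $h\in S^\circ$ and $g\in\overline S$, write $hg=(hgs^{-1})s$ with $s\in S$ close to $g$, and similarly for $gh$. Every admissible $\Phi(x)$ lies in $\overline S$.

Let $\cZ^*$ be the set of points near which $\cO\cap\cZ_P$ is a smooth hypersurface of $\cO$ with $\dim(W\cap P)$ constant. The rest of the analytic set $\cO\cap\cZ_P$ is a countable union of submanifolds of codimension at least two. A piecewise $C^1$ path in $\cO$ is \emph{generic} if its endpoints and break points are off the train, and it meets the train only in $\cZ^*$, transversely. We use two facts.
\begin{itemize}
\item By Sard's theorem, if $\gamma$ is a piecewise $C^1$ path in $G$, then $\gamma W$ is generic for almost every $W\in\cO$.
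\item Genericity and the number of crossings are \emph{stable}: they are unaffected by small changes of $W$, of the durations of a word, or of $A$ in the uniform norm, as long as the break points are off the train.
\end{itemize}

The word \emph{definable} refers to the o-minimal structure $\R_{\mathrm{an},\exp}$; see \cite{DM}. A definable set has finitely many components, each definable, and their number is bounded in definable families. A definable function on a manifold is continuous off a closed definable set of lower dimension. Piecewise analytic paths on compact intervals are definable. So is the matrix exponential, both on a ball and on the set of matrices with real spectrum.

\subsection{The Riccati reduction}\label{sec:Riccati}
By the real Jordan decomposition, each invertible matrix can be written as $g=g_ee^Y$, where $Y$ has real spectrum and commutes with $g_e$, and the powers of $g_e$ are dense in a compact abelian group $\T(g)$. We call the eigenvalues of $g_e$ the \emph{phases} of $g$. Elements of finite order are dense in every compact Lie group.

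We begin with the semisimple case. If $\ad X$ is diagonalizable over $\R$, let $Z_X$ be the centralizer of $X$, and let $U_X^\pm$ be the connected groups corresponding to the positive and negative eigenspaces of $\ad X$.

\begin{lemma}\label{lem:ss}
Let $\Sigma$ be a nonempty open subsemigroup of a connected semisimple Lie group with trivial center. There is such an $X$ with $\exp X\in\Sigma$ and $\Sigma\subseteq U_X^-Z_XU_X^+$.
\end{lemma}

\begin{proof}
Take a semisimple element of $\Sigma$, perturb its elliptic part to have finite order, and pass to a power. This shows that $\Sigma$ meets $\exp\mathfrak a$ for a maximal split abelian subalgebra $\mathfrak a$. A nonempty open additive semigroup of positive numbers contains a half-line, so
\[
 \Gamma=\{Y\in\mathfrak a:\exp tY\in\Sigma\text{ for all large }t\}
\]
is a nonempty open convex cone. Let $\mathcal N$ be the normalizer of $\mathfrak a$. The image $\mathsf W$ of $\Sigma\cap\mathcal N$ in the finite Weyl group is a semigroup, hence a group.

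We claim that $\mathsf W$ preserves $\Gamma$. Represent $\mathsf w\in\mathsf W$ by $n\in\Sigma\cap\mathcal N$. Since $\mathcal N$ is the semidirect product of a compact group and $\exp\mathfrak a$, we may perturb $n$ so that $n^j=\exp Y_0$ for some $j\ge2$ and $Y_0\in\mathfrak a$. For $Y\in\Gamma$ and large $t$,
\[
 \exp(t\,\mathsf wY+Y_0)=n\exp(tY)n^{j-1}\in\Sigma .
\]
Hence $\mathsf w\Gamma\subseteq\overline\Gamma$. As $\Gamma$ is open and convex, the claim follows. Averaging over $\mathsf W$ and rescaling gives a $\mathsf W$-fixed $X\in\Gamma$ with $\exp X\in\Sigma$.

Choose a regular $Y$ so close to $X$ that $a=\exp Y\in\Sigma$ and every root positive on $X$ is positive on $Y$. By the Bruhat decomposition, any $s\in\Sigma$ equals $u_-nu_+$ with $u_\pm\in U_Y^\pm$ and $n\in\mathcal N$. For large integers $T$,
\[
 a^{T+1}na^{T+1}=\big(a\cdot a^Tu_-^{-1}a^{-T}\big)\big(a^Tsa^T\big)\big(a^{-T}u_+^{-1}a^T\cdot a\big)\in\Sigma,
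\]
because the outer factors tend to $a$. Thus $n$ represents an element of $\mathsf W$, so $n\in Z_X$. Since $U_Y^-\subseteq U_X^-Z_X$ and $U_Y^+\subseteq Z_XU_X^+$, we are done.
\end{proof}

Now let $H$ be the identity component of the real Zariski closure of $G$. By a theorem of Chevalley, $[\fh,\fh]=[\fg,\fg]$. Hence $\fg$ is an ideal of $\fh$, and it maps onto $\fh/\rad\fh$. Let $\sigma$ be the homomorphism from $H$ onto the adjoint group of $\fh/\rad\fh$. Apply Lemma \ref{lem:ss} to $\sigma(S^\circ)$, call the resulting element $X_s$, and choose $h\in S^\circ$ with $\sigma(h)=\exp X_s$. Write
\begin{equation}\label{h}
 h=h_ee^{X+X_n},
\end{equation}
where $X,X_n\in\fh$ commute, $X$ is diagonalizable over $\R$ and $X_n$ is nilpotent. Since $\sigma$ is algebraic, $d\sigma(X)=X_s$ and $d\sigma(X_n)=0$.

Let $V_1,\dots,V_m$ be the eigenspaces of $X$, in decreasing order of eigenvalue. As $\ad X$ preserves $\fg$, we have a decomposition $\fg=\fg_-\oplus\fg_0\oplus\fg_+$ into strictly lower, diagonal and strictly upper block parts. Let $G_-,G_0,G_+$ be the corresponding connected groups. Let $\bar G_0$ be the image of $G_0$ acting on the direct sum of the composition factors of the $G_0$-module $\R^N$. Its Lie algebra $\bar\fg_0$ is reductive, and the quotient map $g\mapsto\bar g$ preserves eigenvalues.

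\begin{prop}\label{prop:Riccati}
This splitting is a Riccati reduction, and $\Phi_-,\Phi_0,\Phi_+$ are continuous paths in $G_-,G_0,G_+$. Moreover, $h\in G_0$ and $\bar h$ is central in $\bar G_0$. Finally,
\begin{equation}\label{contract}
 h^Tg_-h^{-T}\to I,\qquad h^{-T}g_+h^T\to I\qquad(T\to\infty),
\end{equation}
uniformly for $g_\pm$ in compact subsets of $G_\pm$.
\end{prop}

\begin{proof}
By \eqref{ideal} we have $h\Phi(x)\in S^\circ$, so $\sigma(\Phi(x))\in U^-_{X_s}Z_{X_s}U^+_{X_s}$. The three factors are continuous in $x$ and start at the identity. Lift them to paths $g_-,g_0,g_+$ in $G_-,G_0,G_+$ starting at $I$. Then $\Phi=g_-g_0\,c\,g_+$, where $c(x)$ lies in the connected group with Lie algebra $\mathfrak r=\fg\cap\rad\fh$.

The ideal $\fu=[\fh,\rad\fh]\subseteq\mathfrak r$ consists of nilpotent matrices, and $\mathfrak r=\fu+(\mathfrak r\cap\fg_0)$. Induction on the central series gives
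\[
 \exp\fu=\exp(\fu\cap\fg_-)\exp(\fu\cap\fg_0)\exp(\fu\cap\fg_+).
\]
Since $G_0$ normalizes $G_\pm$, it follows that $c(x)$, and hence $\Phi(x)$, lies in $G_-G_0G_+$. The product map $G_-\times G_0\times G_+\to G$ is an injective local diffeomorphism, which gives continuity of the factors.

The matrix $h\in S$ is block diagonal, so it equals its own middle factor and lies in $G_0$. The map $\Ad h$ is trivial on $\fg_0$ modulo the solvable ideal $\mathfrak r\cap\fg_0$, whose image in $\bar\fg_0$ is central. Thus $\Ad\bar h$ is trivial on the semisimple part of $\bar\fg_0$. Being inner, it is also trivial on the center. Finally, the eigenvalues of $\Ad h$ have modulus less than one on $\fg_-$ and greater than one on $\fg_+$, which gives \eqref{contract}.
\end{proof}

\subsection{Regular classes}\label{sec:regular}
The following condition is not needed for the main theorem, and will first be used in Section \ref{sec:MA}.

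\begin{define}
A class is \emph{regular} if $G$ contains every compact subgroup of $H$.
\end{define}

This holds whenever $\fg$ is algebraic, since then $G=H$. For instance, if $\cA$ has no nontrivial common invariant subspace, then $\fg$ is the sum of a semisimple algebra and a field of scalars $\R$ or $\C$, and so is algebraic.

\begin{lemma}\label{lem:regular}
If $\cA$ is regular, then $H/G$ is a vector group. If in addition $g=g_ee^Y\in S^\circ$, then $Y\in\fg$ and $\T(g)e^{tY}\subseteq S^\circ$ for all large $t$.
\end{lemma}

\begin{proof}
Let $K$ be a maximal compact subgroup of $H$. Then $H/K[H,H]$ is a vector group. The connected group $G$ contains $K[H,H]$, so it is the preimage of a linear subspace. We have $Y\in\fh$ and $\T(g)\subseteq H$, hence $\T(g)\subseteq G$. Thus $e^Y\in G$, which implies $Y\in\fg$.

The pairs $(\zeta,t)\in\T(g)\times\R$ with $\zeta e^{tY}\in S^\circ$ form an open semigroup containing $(g_e,1)$. Taking powers of a neighborhood of this point, we see that for some $\epsilon>0$ and all large $j$ it contains $g_e^j\,\T(g)^0\times(j-j\epsilon,j+j\epsilon)$. Since $g_e$ generates the finite group $\T(g)/\T(g)^0$, these sets cover $\T(g)\times[t_0,\infty)$ for some $t_0$.
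\end{proof}

\section{Counting conjugate points with a hidden Maslov index}\label{sec:count}

We now state the main result. Recall that a noncompact simple Lie algebra is \emph{Hermitian} if its maximal compact subalgebra has a nonzero center. These are the simple algebras among $\mathfrak{sp}(2r,\R)$, $\mathfrak{su}(p,p')$, $\mathfrak{so}^*(2p)$ and $\mathfrak{so}(2,p)$, together with $\mathfrak e_{6(-14)}$ and $\mathfrak e_{7(-25)}$.

\begin{theorem}\label{thm:main}
Let $\cA$ be any class and $\cU$ a nonempty open invariant subset of $\cO$. Let $\nu(A,W)$ be the number of conjugate points, counted either with or without multiplicity. The following are equivalent.
\begin{enumerate}
\item The count $\nu$ has the separation property on $\cU$.
\item There are a hidden Hamiltonian structure, an integer $q\ge1$ and a constant $C'$ such that \eqref{formula} holds for all generic pairs $(A,W)$ with $W\in\cU$.
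\end{enumerate}
In \textup{(2)} one may use the reduction of Proposition \ref{prop:Riccati}, with $\rho$ factoring through the sum of the center and the Hermitian simple ideals of $\bar\fg_0$.
\end{theorem}

Since $\Mas_\rho(A)$ does not depend on $W$, (2) implies (1). For the rest of the section we assume (1). In Section \ref{sec:mean} we study the mean count of a periodic system, and in Section \ref{sec:blocks} we transfer it to the universal cover $\tilde G_0$ of $\bar G_0$. We construct $\rho$ in Section \ref{sec:rho} and finish the proof in Section \ref{sec:finish}.

Recall that a \emph{homogeneous quasimorphism} is a real function $\varphi$ with $\varphi(a^j)=j\varphi(a)$ for which $\varphi(ab)-\varphi(a)-\varphi(b)$ is bounded. Such a function is additive on commuting elements, and it vanishes if it is bounded.

\subsection{The mean count}\label{sec:mean}

\begin{lemma}\label{lem:mean}
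There is a function $\bar\nu$ on words, continuous on continuous families, such that
\begin{equation}\label{qm}
 |\nu(w,W)-\bar\nu(w)|\le C,\qquad \bar\nu(w^j)=j\bar\nu(w),\qquad |\bar\nu(vw)-\bar\nu(v)-\bar\nu(w)|\le3C,
\end{equation}
where $(w,W)$ is any generic pair with $W\in\cU$.
\end{lemma}

\begin{proof}
For generic pairs we have $\nu(vw,W)=\nu(v,g(w)W)+\nu(w,W)$. Let $a(w)$ be the minimum of $\nu(w,W)$ over generic $W\in\cU$. Then $a$ is superadditive, and \eqref{sep} gives $ja(w)\le a(w^j)\le j(a(w)+C)$. Therefore $\bar\nu(w)=\lim a(w^j)/j$ exists and lies in $[a(w),a(w)+C]$. This proves \eqref{qm}.

Given $w$ and $j$, choose $W\in\cU$ generic for $w^j$. By stability, $\nu(v^j,W)=\nu(w^j,W)$ for all $v$ near $w$ in a continuous family. Hence $|\bar\nu(v)-\bar\nu(w)|\le2C/j$.
\end{proof}

\begin{lemma}\label{lem:label}
If $g(w)\in S^\circ$, then $e^{2\pi i\bar\nu(w)}$ belongs to the multiplicative group generated by the phases of $g(w)$. Consequently, $\bar\nu$ is constant along any continuous path of words whose monodromies lie in $S^\circ$ and have the same phases.
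\end{lemma}

\begin{proof}
Write $g=g(w)=g_ee^Y$ and $\T=\T(g)$. Choose $W\in\cU$ generic for every power of $w$. The number of conjugate points of $w$ makes sense for every initial subspace in $Gr_k(\R^N)$; we replace it by zero where it is infinite. It is a bounded definable function of the subspace. Therefore
\begin{equation}\label{f}
 f(\zeta,t)=\nu\big(w,\zeta e^{tY}W\big),\qquad\zeta\in\T,
\end{equation}
is definable and takes finitely many integer values. For each $\zeta$ it equals a constant $f_\infty(\zeta)$ once $t$ exceeds a definable threshold $t(\zeta)$. Off a closed null set $E\subseteq\T$, the threshold is continuous and $f_\infty$ is locally constant.

Almost every $\zeta$ satisfies $g_e^l\zeta\notin E$ for all $l\ge0$. For such a $\zeta$, let $j\to\infty$ along a sequence with $g_e^j\to\zeta$. For fixed $p$ and large $j$ in this sequence,
\[
 \nu(w^p,g^jW)=\sum_{l=0}^{p-1}f\big(g_e^{j+l},j+l\big)=\sum_{l=0}^{p-1}f_\infty(g_e^l\zeta).
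\]
The left-hand side is within $C$ of $p\bar\nu(w)$. It follows that
\[
 \psi(\zeta)=\limsup_{p\to\infty}\sum_{l=0}^{p-1}\big(f_\infty(g_e^l\zeta)-\bar\nu(w)\big)
\]
is finite almost everywhere, and $\psi(g_e\zeta)=\psi(\zeta)+\bar\nu(w)-f_\infty(\zeta)$. As $f_\infty$ is integer-valued, $e^{2\pi i\psi}$ is an eigenfunction of translation by $g_e$, with eigenvalue $e^{2\pi i\bar\nu(w)}$. Taking a nonzero Fourier coefficient shows that this eigenvalue is the value at $g_e$ of a character of $\T$. The characters of $\T$ are generated by its weights on $\C^N$, which proves the first claim. The second follows because a continuous function on an interval with countable range is constant.
\end{proof}

\subsection{Passing to the diagonal blocks}\label{sec:blocks}
Since $h\in S^\circ$, there are a compact neighborhood $\Omega$ of $I$ in $G$ and a continuous family of words $\eta(a)$, $a\in\Omega$, with
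\[
 g(\eta(a))=ha\in S^\circ.
\]
We abbreviate $\eta=\eta(I)$. Give $\bar G_0$ a right-invariant Riemannian metric. Let $\mathcal B$ be an open ball about $I$, of radius less than the injectivity radius, on which the quotient map has a continuous section $b\mapsto\hat b\in G_0\cap\Omega$ with $\hat I=I$.

A tuple $\mathbf b=(b_1,\dots,b_p)\in\mathcal B^p$ determines a broken geodesic through $I,b_1,b_2b_1,\dots,b_p\cdots b_1$, and hence an element $[\mathbf b]\in\tilde G_0$. Set
\[
 \eta(\mathbf b)=\eta(\hat b_p)\cdots\eta(\hat b_1),\qquad \varphi(\mathbf b)=\bar\nu(\eta(\mathbf b))-p\,\bar\nu(\eta).
\]
The monodromy of $\eta(\mathbf b)$ lies in $S^\circ\cap G_0$. Because $\bar h$ is central, it has the same spectrum as $\bar h^pb_p\cdots b_1$.

\begin{lemma}\label{lem:phi}
The number $\varphi(\mathbf b)$ depends only on $[\mathbf b]$, and defines a homogeneous quasimorphism on $\tilde G_0$. It is bounded on compact sets, vanishes on $\exp Y$ whenever $Y\in\bar\fg_0$ has real spectrum, and is integer-valued on $\pi_1(\bar G_0)$.
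\end{lemma}

\begin{proof}
By \eqref{qm}, $\varphi$ is homogeneous under repetition of tuples and is additive under concatenation up to $3C$. It vanishes on $(I,\dots,I)$, so appending any number of copies of $I$ changes it by at most $3C$.

Suppose $[\mathbf b]=[\mathbf b']$. After appending enough copies of $I$, the two tuples are joined by a path of tuples with constant product. Indeed, we first slide vertices along the two broken geodesics, one at a time, until both are finely subdivided, and then sample a homotopy between them. By Lemma \ref{lem:label}, $\varphi$ is constant along this path, so $|\varphi(\mathbf b)-\varphi(\mathbf b')|\le6C$. Applying this to $j$-fold repetitions and letting $j\to\infty$ gives equality.

Thus $\varphi$ descends to a homogeneous quasimorphism. It is bounded near the identity, by continuity of $\bar\nu$, and hence on compact sets. If $Y$ has real spectrum, take $b_i=e^{\tau Y/p}$ with $p$ large and $0\le\tau\le1$. The phases of $\bar h^pe^{\tau Y}$ do not depend on $\tau$, so $\varphi(\exp Y)=0$.

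For the last claim, a connected linear semisimple group has finite center, so $\bar h^j=e^Z$ for some $j\ge1$ and some central $Z\in\bar\fg_0$. Let $\gamma\in\pi_1(\bar G_0)$. Choose a multiple $p$ of $j$ so large that $\gamma\exp tZ$ and $\exp tZ$ are represented by $p$-tuples for all $t\in[0,1]$. Both monodromies have the spectrum of $e^{(p/j+t)Z}$. Since $\gamma$ is central, Lemma \ref{lem:label} gives
\[
 \varphi(\gamma)=\varphi(\gamma\exp tZ)-\varphi(\exp tZ)=l_t+\frac{(p/j+t)\,\theta_t}{2\pi},
\]
where $l_t\in\Z$ and $\theta_t$ is an integer combination of the imaginary parts of the eigenvalues of $Z$. There are countably many possible pairs $(l_t,\theta_t)$, so one of them occurs for two values of $t$. For this pair $\theta_t=0$, and so $\varphi(\gamma)\in\Z$.
\end{proof}

\subsection{Constructing the symplectic form}\label{sec:rho}
Let $\bar\mu$ be the mean Maslov index on the universal cover of $Sp(2r,\R)$. We recall its properties \cite{BG}. It is a continuous homogeneous quasimorphism, at bounded distance from the Maslov index of the corresponding path. It is additive under direct sums and changes sign with the symplectic form. It vanishes on $\exp Y$ if $Y$ has real spectrum, and equals $\vartheta/\pi$ on a planar rotation through $\vartheta$. We use the same symbol for a Lie algebra homomorphism and the induced map of universal covers.

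\begin{lemma}\label{lem:rep}
Let $\mathfrak s=\fk\oplus\fp$ be a Cartan decomposition of a Hermitian simple algebra, and let $z$ be central in $\fk$, with $(\ad z)^2=-1$ on $\fp$. There is a symplectic representation $\rho$ of $\mathfrak s$ with $\bar\mu(\exp\rho(z))\ne0$.
\end{lemma}

\begin{proof}
Let $K_c$ be the simply connected compact group with Lie algebra $\fk\oplus i\fp$. Take an irreducible unitary representation $\rho$ of $K_c$, with character $\chi$, and extend it complex linearly to $\mathfrak s$. The element $\exp2\pi z$ is central, so $\rho(\exp\pi z)=cJ$ with $|c|=1$ and $J$ a selfadjoint involution. This involution commutes with the skew-adjoint operators $\rho(\fk)$ and anticommutes with the selfadjoint operators $\rho(\fp)$. Hence $\rho(\mathfrak s)$ preserves the symplectic form $\operatorname{Im}\langle J\cdot,\cdot\rangle$. Diagonalizing $J$ and $\rho(z)$ together, we find
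\[
 \pi\,\big|\bar\mu(\exp\rho(z))\big|=\big|\tr\big(J\rho(z)\big)\big|=\Big|\frac d{dt}\chi(\exp tz)\Big|_{t=\pi}.
\]

It remains to choose $\chi$ so that this is nonzero. Centralizers of elements of $K_c$ are connected. The centralizer of $\exp\pi z$ has Lie algebra $\fk$, so it fixes $z$. On a maximal torus containing $\exp\R z$, every Weyl group element that fixes $\exp\pi z$ therefore fixes $z$. Take a smooth function supported near $\exp\pi z$ with nonzero derivative there in the direction $z$. Its average over the Weyl group still has nonzero derivative. By Fourier expansion, this average is a $C^1$ limit of linear combinations of irreducible characters, so one of them has nonzero derivative.
\end{proof}

\begin{lemma}\label{lem:symp}
There are an integer $q\ge1$ and a homomorphism $\rho\colon\bar\fg_0\to\mathfrak{sp}(2r,\R)$ with $q\varphi=\bar\mu\circ\rho$. It preserves reality of the spectrum and vanishes on the non-Hermitian simple ideals.
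\end{lemma}

\begin{proof}
The group $\tilde G_0$ is the product of the center $\mathfrak z$ of $\bar\fg_0$ and simply connected simple groups, and $\varphi$ is the sum of its restrictions to these factors. On $\mathfrak z$ it is additive and locally bounded, hence linear.

Write a simple factor as $\tilde K\exp\fp$. Elements of $\fp$ have real spectrum in every representation, so $\varphi$ vanishes on $\exp\fp$. If the factor is not Hermitian, then $\tilde K$ is compact, so $\varphi$ is bounded on the factor and vanishes there. If it is Hermitian, then $\tilde K$ is the product of $\exp\R z$ and a compact group. Take $\rho_i$ from Lemma \ref{lem:rep}, and choose $c_i$ so that $\varphi-c_i\bar\mu\circ\rho_i$ vanishes at $\exp z$. This difference is bounded on the factor, hence zero. For a suitable $t>0$, the element $\exp tz$ defines a loop in every finite-dimensional representation. Both $\varphi$ and $\bar\mu\circ\rho_i$ are integers there, so $c_i$ is rational.

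Let $q$ be a common denominator of the $c_i$. Let $\rho$ be the direct sum of $|qc_i|$ copies of each $\rho_i$, with the symplectic form reversed when $c_i<0$, and one plane on which $Y\in\mathfrak z$ generates rotation with speed $\pi q\varphi(\exp Y)$. Then $q\varphi=\bar\mu\circ\rho$.

Suppose $Y\in\bar\fg_0$ has real spectrum. Then so does $\ad Y$, and hence the simple components of $Y$ have real spectrum in every representation. On each complex irreducible summand of the defining representation, the central component $Y_{\mathfrak z}$ acts by the mean of the eigenvalues of $Y$. It therefore has real spectrum, and $\varphi(\exp Y_{\mathfrak z})=0$. Thus $\rho(Y)$ has real spectrum.
\end{proof}

\subsection{Deforming an arbitrary system}\label{sec:finish}
We now show that $\varphi$ determines the count for every system. To do so we shrink the system to length zero, while using the words $\eta(a)$ to hold the Floquet multipliers fixed.

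\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $w$ be a word on $[0,L]$. Its initial segments $w_x$ form a continuous family with monodromy $\Phi(x)$. By \eqref{contract}, for large $T$ the elements
\[
 a_-(x)=h^T\Phi_-(x)^{-1}h^{-T},\qquad a_+(x)=h^{-T-1}\Phi_+(x)^{-1}h^{T+1}
\]
lie in $\Omega$ for all $x$. Choose a fine partition $0=x_0<\dots<x_p=L$, and define $\mathbf b(x)\in\mathcal B^p$ by
\[
 b_i(x)=\bar\Phi_0\big(\min(x,x_i)\big)^{-1}\,\bar\Phi_0\big(\min(x,x_{i-1})\big).
\]
Then $b_p(x)\cdots b_1(x)=\bar\Phi_0(x)^{-1}$. Moreover, $[\mathbf b(L)]$ is the inverse of the element $[\bar\Phi_0]\in\tilde G_0$ represented by the path $\bar\Phi_0$. Consider the continuous family
\[
 v_x=\eta(\mathbf b(x))\;\eta(a_-(x))\;\eta^T\;w_x\;\eta^T\;\eta(a_+(x)).
\]
The last five factors have monodromy $h^{T+1}\Phi_0(x)h^{T+1}$. Hence $g(v_x)\in S^\circ\cap G_0$ has the spectrum of $\bar h^{p+2T+2}$ for every $x$, and Lemma \ref{lem:label} gives
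\[
 \bar\nu(v_L)=\bar\nu(v_0)=(p+2T+2)\,\bar\nu(\eta).
\]
On the other hand, $v_L$ has just six factors, and $\bar\nu(\eta(a))$ is bounded on $\Omega$. So \eqref{qm} gives
\[
 \bar\nu(v_L)=-\varphi([\bar\Phi_0])+p\,\bar\nu(\eta)+2T\bar\nu(\eta)+\bar\nu(w)+O(1),
\]
with an error independent of $w$, $p$ and $T$. Comparing the two, we get $\bar\nu(w)=\varphi([\bar\Phi_0])+O(1)$. By \eqref{qm} and Lemma \ref{lem:symp},
\[
 q\,\nu(w,W)=\bar\mu\big(\rho([\bar\Phi_0])\big)+O(1).
\]
Any generic pair $(A,W)$ is a uniform limit of generic pairs with piecewise constant coefficients. By stability and the continuity of $\bar\mu$, the same estimate holds for $(A,W)$. Finally, $\rho([\bar\Phi_0])$ is represented by the solution $\Psi$ of \eqref{hidden}, and \eqref{formula} follows.
\end{proof}

\begin{rem}\label{rem:used}
Apart from separation for words, we used only that $\nu$ is integer-valued, additive and stable, and that the function \eqref{f} is definable for $t$ in some half-line.
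\end{rem}

\section{Invariant Maslov--Arnold spaces}\label{sec:MA}

In this section we show that for the generalized Maslov index of a regular class the separation property is automatic.

Let $\cM$ be an invariant MA space. We do not assume that it is open, closed or smooth. Fix $W_0\in\cM$, and suppose that its orbit $\cO$ meets $\cZ_P^1$ transversely at every point of $\cZ^*$. This ensures that a generic trajectory in $\cM\cap\cO$ has a signed intersection number $\nu(A,W)$, which we call its \emph{index}. The condition holds when $\cO$ is the whole Grassmannian, or a Lagrangian Grassmannian containing $P$. We consider generic pairs with $W\in SW_0$, and call the index \emph{unbounded} if it is unbounded on these pairs.

\begin{theorem}\label{thm:MA}
Let $\cM$ and $W_0$ be as above.
\begin{enumerate}
\item If $\cA$ is regular, then the index satisfies \eqref{formula} for all generic pairs with $W\in SW_0$, with a hidden Hamiltonian structure as in Theorem \ref{thm:main}.
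\item For any class, if the index is unbounded, then there is a hidden Hamiltonian structure for which $\Mas_\rho$ is unbounded.
\end{enumerate}
\end{theorem}

The main point is that any element of $S$, however long the word that produced it, can be joined to $I$ within $S$ by a path of bounded complexity. Assume $\cA$ is regular. By Lemma \ref{lem:regular}, we may replace the element \eqref{h} by $h=e^Y$, where $Y\in\fg_0$ is a large multiple of $X+X_n$ and $e^{tY}\in S^\circ$ for all $t\ge1$. This does not change the splitting or \eqref{contract}.

\begin{lemma}\label{lem:absorb}
For every compact $K\subseteq G_0$ we have $h^TK\subseteq S^\circ$ for all large integers $T$.
\end{lemma}

\begin{proof}
The open sets $\{g\in G_0:h^Tg\in S^\circ\}$ increase with $T\ge1$, so it suffices to show that their union $E$ is $G_0$. It contains a neighborhood of $I$. The identity
\[
 h^{T'+T}g'g=h^{T'}\big(h^Tg'h^{-T}\big)\cdot h^Tg
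\]
shows that $g'E\subseteq E$ whenever all conjugates of $g'$ by powers of $h$ lie in $E$.

Since $d\sigma(Y)$ is central in $d\sigma(\fg_0)$, the element $Y$ lies in the radical of $\fg_0$. Since $\ad Y$ is nilpotent on $\fg_0$, it lies in the nilradical. The lower central series of the nilradical thus gives connected normal subgroups $G_0=F_0\supseteq F_1\supseteq\dots\supseteq F_l=\{I\}$ such that $h$ acts trivially on each $F_i/F_{i+1}$.

Suppose $F_{i+1}\subseteq E$. Then $F_{i+1}E\subseteq E$. If $g'\in F_i$ is near $I$, its conjugates by powers of $h$ lie in $F_{i+1}g'\subseteq E$, so $g'E\subseteq E$. These elements generate $F_i$ as a semigroup, whence $F_i\subseteq E$. Induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:close}
There is a number $N_0$ with the following property. Every $s\in S$ is joined to $I$ by a piecewise analytic path $\gamma$ in $S$ such that, for all $g\in G$ and $W\in\cO$, the path $g\gamma W$ crosses the train at most $N_0$ times whenever it is generic.
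\end{lemma}

\begin{proof}
By Proposition \ref{prop:Riccati}, $s=e^{Y_-}g_0e^{Y_+}$ with $Y_\pm\in\fg_\pm$ and $g_0\in G_0$. Apply the Levi and Cartan decompositions to the identity component of the centralizer of $X$ in $H$. They give $g_0=e^{Y_1}e^{Y_2}e^{Y_3}$, where $Y_1$ lies in a fixed ball in the Lie algebra of a maximal compact subgroup, and $Y_2,Y_3$ have real spectrum. The path
\[
 g_0(\tau)=e^{\tau Y_1}e^{\tau Y_2}e^{\tau Y_3},\qquad 0\le\tau\le1,
\]
projects to a linear path in the vector group $H/G$ that vanishes at both ends. It therefore lies in $G$, and hence in $G_0$. Put $s(\tau)=e^{\tau Y_-}g_0(\tau)e^{\tau Y_+}$. By \eqref{contract} and Lemma \ref{lem:absorb}, for large $T$ and all $\tau$,
\[
 h^{T+1}s(\tau)h^{T+1}=\big(h\cdot h^Te^{\tau Y_-}h^{-T}\big)\big(h^Tg_0(\tau)h^T\big)\big(h^{-T}e^{\tau Y_+}h^T\cdot h\big)\in S .
\]

Let $\beta$ be the path in $S$ from $I$ to $h^{T+1}$ that follows the fundamental matrix of a fixed word to $h$, and then follows $e^{tY}$. Define $\gamma$ by following first $\beta(\cdot)^2$, then $h^{T+1}s(\cdot)h^{T+1}$, and finally $\beta(\cdot)s\beta(\cdot)$ in reverse. This joins $I$ to $s$ in $S$.

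All of these paths belong to a single definable family, with parameters $s,T,Y_\pm,Y_1,Y_2,Y_3$. Adding $g\in GL_N(\R)$ and $W\in Gr_k(\R^N)$ as parameters, the sets of crossing times form a definable family. Its finite members have bounded cardinality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MA}]
For (1), consider the open invariant set $\cU=S^\circ W_0\subseteq\cM\cap\cO$. Let $w$ be a word and $s\in S$, and take $\gamma$ from Lemma \ref{lem:close}. For $W_1\in\cU$, the map $(x,\tau)\mapsto\Phi(x)\gamma(\tau)W_1$ takes a rectangle into $\cM$. For almost every $W_1$ its boundary is generic, and can be made smooth by stopping at the corners. This loop is contractible in $\cM$, so its intersection number is zero. Therefore
\[
 |\nu(w,sW_1)-\nu(w,W_1)|\le2N_0 .
\]
By \eqref{ideal} we may take $W_1$ arbitrarily close to $W_0$. The index is stable, because the co-orientation is continuous. Applying the estimate to two elements $s,s'\in S^\circ$ thus proves separation for words on $\cU$, with $C=4N_0$.

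We next check definability of \eqref{f}. By Lemma \ref{lem:regular}, the subspaces appearing there lie in $\cU$ for all $t\ge t_0$. Consider the pairs $(\zeta,t)$ with $t\ge t_0$ for which the trajectory meets the train only transversely in $\cZ_P^1$, and not at endpoints or break points. They form a definable set on which $f$ is locally constant. Thus $f$, extended by zero, is definable. Remark \ref{rem:used} now gives \eqref{formula} on $\cU$. Stability extends it to $SW_0$, which lies in the closure of $\cU$.

For (2), it remains to treat a class that is not regular. Then a maximal compact subgroup of $H$ has nontrivial image in $H/[H,H]$, so some algebraic character $\chi\colon H\to\C^*$ takes nonreal values. By Zariski density it does so on $G$. Hence $\operatorname{Im}d\chi\colon\fg\to\R\cong\mathfrak{so}(2)$ is nonzero on some $A\in\cA$. It vanishes on matrices with real spectrum, since $d\chi(Y)$ is a rational combination of the eigenvalues of $Y$. Together with the one-block reduction, it is a hidden Hamiltonian structure whose Maslov index is unbounded on the constant systems $u'=Au$.
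\end{proof}

\section{Applications}\label{sec:app}

We now make the hidden structure explicit in two cases. Section \ref{sec:gl} treats classes that generate all of $\gl_N$, and Section \ref{sec:Turing} treats reaction--diffusion systems.

\subsection{Systems without algebraic structure}\label{sec:gl}
Suppose $\fg=\gl_N$. The class is then regular and $\cO=Gr_k(\R^N)$. Choose a basis $e_1,\dots,e_N$ adapted to the reduction of Proposition \ref{prop:Riccati}. We say the class is \emph{planar} if $e_k$ and $e_{k+1}$ span one of the blocks. In that case the \emph{Pr\"ufer angle} $\theta(A)$ is the net angle through which $\Phi_0(x)e_k$ turns.

\begin{theorem}\label{thm:gl}
Assume $\fg=\gl_N$. Let $\nu$ be either a count with the separation property as in Theorem \ref{thm:main}, or the index of an invariant MA space.
\begin{enumerate}
\item If the class is planar, then $\nu(A,W)=c\,\theta(A)+O(1)$ for a constant $c$. Otherwise $\nu$ is bounded.
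\item An invariant MA space with unbounded index exists, for some $P$, if and only if the class is planar. It can then be taken to be an open subset of a hyperplane space.
\item If $N\ge3$ and the number of conjugate points has the separation property on all of $Gr_k(\R^N)$, then it is bounded on generic pairs.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\bar\fg_0=\fg_0=\bigoplus\gl(V_j)$, and $h$ is scalar on each block. The center has real spectrum, and the only Hermitian ideals are copies of $\mathfrak{sl}_2(\R)$. The proof of Lemma \ref{lem:symp} therefore gives $\varphi=\sum c_j\bar\mu_j$, where $\bar\mu_j$ is the mean index of the unimodular part of a two-dimensional block $V_j$.

Fix such a block. Let $b_2$ rotate $V_j$ through a small angle $\vartheta\ne0$. Let $b_1$ be a diagonal matrix near $I$, equal to $I$ on $V_j$ and with distinct entries elsewhere. The word $w=\eta(b_2)\eta(b_1)$ has
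\begin{equation}\label{cj}
 \bar\nu(w)=2\bar\nu(\eta)+c_j\vartheta/\pi,
\end{equation}
and $g(w)$ has simple eigenvalues. We claim that $\bar\nu(w)\in\Z$ if $g(w)$ fixes some $W\in\cU$.

Indeed, $W$ continues to an invariant subspace $W(g)$ of each nearby $g$. The map $g\mapsto W(g)$ is a submersion, being equivariant under conjugation. Varying the durations in $w$ thus gives a family of closed trajectories. A point on one half of such a trajectory depends submersively on the durations in the other half. By Sard's theorem, the closed trajectory is generic for almost all durations, and then $\bar\nu$ equals its count. The claim follows by continuity.

If $V_j$ does not occupy positions $k$ and $k+1$, then $g(w)$ has a dominant invariant $k$-plane $W$, which attracts a dense subset of the Grassmannian. Hence $W\in\overline\cU$. Write $W=aW'$ with $W'\in\cU$ and $a$ near $I$. Then $W=g(w)aW'\in\cU$, because $g(w)a\in S^\circ$. So \eqref{cj} is an integer for all small $\vartheta\neq0$, and $c_j=0$. This proves (1). If $N\ge3$, then $g(w)$ has an invariant $k$-plane wherever $V_j$ is located, which proves (3).

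For (2), necessity follows from (1). Suppose the class is planar, and set
\[
 \omega_1=e_1^*\wedge\dots\wedge e_{k-1}^*\wedge e_k^*,\qquad
 \omega_2=e_1^*\wedge\dots\wedge e_{k-1}^*\wedge e_{k+1}^*,\qquad P=\ker\omega_1.
\]
Let $W_0$ be the span of $e_1,\dots,e_k$. The factor $\Phi_+$ fixes $e_1\wedge\dots\wedge e_k$, and $\Phi_-$ fixes both forms. Hence $[\omega_1:\omega_2]$ is defined at $\Phi(x)W_0$, and equals the direction of $\Phi_0(x)e_k$. The open invariant set $\cM=S^\circ W_0$, which contains $hW_0=W_0$, therefore lies in the hyperplane space.

For large $p$, let $R$ be rotation of the planar block through $\pi/p$, and take a word $w$ with monodromy $hR$. Each repetition of $w$ turns every line of this block through the same angle, which lies in $\pi/p+\pi\Z$. So $w^p$ gives a closed trajectory through $W_0$ with nonzero winding number. Thus $\cM$ is an MA space with unbounded index.
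\end{proof}

The blocks are visible in the Floquet multipliers.

\begin{lemma}\label{lem:gap}
Assume $\fg=\gl_N$, and let $d=\dim(V_1\oplus\dots\oplus V_i)$, where $1\le i<m$. The eigenvalues of any $g\in S^\circ$, ordered by decreasing modulus, satisfy $|\mu_d|>|\mu_{d+1}|$.
\end{lemma}

\begin{proof}
Let $\xi=e_1\wedge\dots\wedge e_d$, with dual form $\xi^*$. By \eqref{LDU} and connectedness, $\xi^*(s\xi)>0$ for all $s\in S$. Let $\mathcal C\subseteq\bigwedge^d\R^N$ be the closed convex cone generated by $S\xi$. It is invariant under $S$. Since $S^\circ$ is open and $\bigwedge^d\R^N$ is irreducible, $\mathcal C$ has interior points. It contains no line, since $\pm\zeta\in\mathcal C$ implies $\xi^*(S\zeta)=0$ and hence $\zeta=0$.

Let $0\ne\zeta\in\mathcal C$, and let $f$ be a nonzero functional that is nonnegative on $\mathcal C$. The nonzero polynomial $s\mapsto f(s\zeta)$ is affine in each matrix entry, hence harmonic. It is nonnegative near $g$, so it is positive at $g$. Thus $g$ maps $\mathcal C\setminus\{0\}$ into the interior of $\mathcal C$. By the Perron--Frobenius theorem, $\bigwedge^dg$ has a simple, strictly dominant eigenvalue, which is the claim.
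\end{proof}

\subsection{Reaction--diffusion systems in the Turing regime}\label{sec:Turing}
Let $\cV$ be a nonempty set of $n\times n$ matrices, such as the set of values of $\nabla F$, and fix $\lambda_\infty>0$. Consider the class of all matrices \eqref{RD} with $V\in\cV$ and $0\le\lambda\le\lambda_\infty$. Draw an arrow $i\to j$, for $i\neq j$, if $V_{ij}\ne0$ for some $V\in\cV$. We call $\cV$ \emph{fully coupled} if this directed graph is strongly connected.

\begin{theorem}\label{thm:Turing}
Assume that the $d_i$ are distinct and $\cV$ is fully coupled. Assume also that $D^{-1}(V-\lambda I)$ has at least two simple positive eigenvalues for some $V\in\cV$ and $\lambda\in[0,\lambda_\infty]$. Then the class has an invariant MA space in $Gr_n(\R^{2n})$ with unbounded index if and only if there is an invertible diagonal matrix $Q$ such that $QV$ is symmetric for all $V\in\cV$.
\end{theorem}

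The eigenvalue hypothesis holds if some $V\in\cV$ has a \emph{stationary Turing instability}, meaning that $V$ is stable but $\det(\kappa^2D-V)<0$ for some real $\kappa$. Indeed, for small $\lambda\geq 0$ the polynomial $\det(\lambda I+sD-V)$ then has at least two positive roots $s$. It has no repeated factor, since its leading part $\prod(\lambda+sd_i)$ has none, so its roots are simple for all but finitely many $\lambda$.

For example, the Schnakenberg kinetics $F=(a-u+u^2v,\,b-u^2v)$ have $V_{21}/V_{12}=-2v/u$, which is not constant. In the Turing regime, therefore, no MA space with unbounded index is invariant under all of the linearizations, even if we only allow states close to the equilibrium.

We first determine $\fg$. Let $E_+(a)$ and $E_-(a)$ have the $n\times n$ matrix $a$ in the upper right and lower left block, respectively, and zeros elsewhere. Let $e_{ij}$ denote the matrix units.

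\begin{lemma}\label{lem:RD}
Every reaction--diffusion class is regular. If the $d_i$ are distinct and $\cV$ is fully coupled, then either $\fg=\gl_{2n}$, or there is a $Q$ as in Theorem \ref{thm:Turing} and $\fg=\R I\oplus\mathfrak{sp}(\omega_Q)$.
\end{lemma}

\begin{proof}
Varying $\lambda$ gives $E_-(I)\in\fg$, and hence $\Delta=[A(V,\lambda),E_-(I)]=\diag(D^{-1},-D^{-1})\in\fg$. The eigenvalue of $\ad\Delta$ on $E_\pm(e_{ij})$ is $\pm(1/d_i+1/d_j)$, so $\fg$ contains $E_+(D^{-1})$ and $E_-(V)$ separately. It is thus generated by $I$ and nilpotent matrices, and so is algebraic.

If the $d_i$ are distinct, the same eigenspace decomposition gives $E_\pm(e_{ii})\in\fg$. Let $\cJ=\{a:E_-(a)\in\fg\}$. This space contains $\cV$ and the diagonal matrices. It is closed under $a\circ b=ab+ba$, because
\[
 \big[[E_-(a),E_+(I)],E_-(b)\big]=E_-(a\circ b).
\]
Applying $\ad E_+(I)$ twice shows that $E_+(\cJ)\subseteq\fg$.

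For $a\in\cJ$ and $i\ne j$, we have $e_{ii}\circ(e_{jj}\circ a)=a_{ij}e_{ij}+a_{ji}e_{ji}\in\cJ$. For distinct $i,j,l$,
\begin{equation}\label{Jordan}
 (e_{ij}+ce_{ji})\circ(e_{jl}+c'e_{lj})=e_{il}+cc'e_{li}.
\end{equation}
Full coupling therefore gives an element $e_{ij}+c_{ij}e_{ji}\in\cJ$ for every ordered pair $i\ne j$.

If some $e_{ij}$ with $i\neq j$ lies in $\cJ$, then so does $e_{ji}$, and \eqref{Jordan} spreads this to all pairs. In this case $E_\pm(\cJ)$ generate $\mathfrak{sl}_{2n}$. Otherwise the $c_{ij}$ are unique and nonzero, with $c_{ij}c_{ji}=1$ and $c_{il}=c_{ij}c_{jl}$. Thus $c_{ij}=q_i/q_j$ for nonzero numbers $q_i$. With $Q=\diag(q_i)$, the space $\cJ$ consists of all $a$ for which $Qa$ is symmetric, and $E_\pm(\cJ)$ generate $\mathfrak{sp}(\omega_Q)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Turing}]
By hypothesis, some $A\in\cA$ has two pairs of simple, nonzero, purely imaginary eigenvalues. For small $x>0$, the matrix $e^{xA}$ has four simple eigenvalues on the unit circle.

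Suppose that there is no $Q$, so that $\fg=\gl_{2n}$. The reflection $\Pi=\diag(I,-I)$ anticommutes with every matrix \eqref{RD}. Hence $\Pi s^{-1}\Pi\in S$ for all $s\in S$. Take $s\in S^\circ$ near $I$ and put
\[
 g=(\Pi s^{-1}\Pi)\,e^{xA}s\in S^\circ.
\]
Then $\Pi g\Pi=g^{-1}$, so the spectrum of $g$ is symmetric about the unit circle. The four simple eigenvalues must therefore stay on the circle, and at most $n-2$ eigenvalues lie outside it. Thus $|\mu_{n-1}|=|\mu_n|=1$. By Lemma \ref{lem:gap} the class is not planar, and by Theorem \ref{thm:gl} every index is bounded.

Conversely, suppose $Q$ exists. The Lagrangian Grassmannian of \eqref{omegaQ}, with $P$ the Dirichlet subspace, is an invariant MA space \cite{A67}. If its index were bounded, homogeneity would force $\bar\mu$ to vanish on the symplectic part of every word. Up to sign and complex conjugation, $e^{i\pi\bar\mu}$ is the product of the Krein-positive eigenvalues on the unit circle \cite{BG}. By Lemma \ref{lem:RD}, the symplectic parts of elements of $S^\circ$ form an open subset of $Sp(\omega_Q)$, and this set accumulates at $e^{xA}$. Within it we can move one pair of simple eigenvalues along the circle while fixing all other eigenvalues. This changes the product, a contradiction.
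\end{proof}

\section{An example and a non-example}\label{sec:ex}

We finish by showing that the planar case of Theorem \ref{thm:gl} occurs, and that Theorem \ref{thm:MA}(1) can fail without regularity.

\subsection{Open classes with a Sturm theory}
Let $N\geq3$. Suppose $A_0$ has one pair of simple imaginary eigenvalues $\pm i\kappa\ne0$, together with $k-1$ eigenvalues in the open right half-plane and $N-k-1$ in the open left half-plane. The sums of its unstable subspace with the lines in its center plane form a hyperbolic attracting periodic orbit in $Gr_k(\R^N)$. Choose $P$ so that this orbit is not contained in the train. The determinant defining the train is linear in a vector spanning the line, so the orbit crosses the train once per period, transversely.

Take a thin solid torus $\cM$ about this orbit, with the vector field pointing strictly inward on its boundary. It is invariant under all matrices in a small neighborhood $\cA$ of $A_0$, and all of the corresponding vector fields cross the train in $\cM$ in the same direction. So $\cM$ is an invariant MA space whose index is the number of conjugate points. This count is unbounded, and it satisfies \eqref{formula} by Theorem \ref{thm:MA}. However, $\fg=\gl_N$ has no Hermitian ideal and its center has real spectrum. As in the proof of Lemma \ref{lem:symp}, every one-block structure therefore has bounded $\Mas_\rho$. Thus the Riccati reduction cannot be omitted.

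The same construction applies to \eqref{RD}, with $P$ the Dirichlet subspace, $\cV$ a small neighborhood of $\diag(1,-1,\dots,-1)$ and $\lambda_\infty$ small. This gives an open set of non-symmetric potentials with a common invariant MA space. It also shows that two eigenvalues cannot be replaced by one in Theorem \ref{thm:Turing}.

\subsection{A class that is not regular}
Let $k=1$, and let $\cA$ consist of $\pm I$ and $\diag(0,i,i\xi)$, acting on $\C^3=\R^6$, with $\xi$ irrational. Use the hyperplane space defined by the real and imaginary parts of $z_1+z_2+z_3$. Let $W_0$ be the real line through $(1,1,e^{ia})$. For almost every $a$, the function $1+e^{ix}+e^{i(a+\xi x)}$ never vanishes and its real part has only simple zeros. The orbit of $W_0$, together with the circle of real lines in the $z_2$-plane, is then an invariant MA space.

By Bohl's formula \cite{Bohl}, the argument of this function has mean speed $(1+\xi)/3$. The mean index of the constant system of length $L$ is therefore $L(1+\xi)/3\pi$. The hyperplane index is definable, so if \eqref{formula} held, Lemma \ref{lem:label} would apply. It would place $e^{2iL(1+\xi)/3}$ in the group generated by $e^{iL}$ and $e^{i\xi L}$ for every $L>0$. This is false for all but countably many $L$.

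\begin{thebibliography}{99}

\bibitem{A67} V. I. Arnold, \emph{Characteristic class entering in quantization conditions}, Funct. Anal. Appl. \textbf{1} (1967), 1--13.

\bibitem{A85} V. I. Arnold, \emph{The Sturm theorems and symplectic geometry}, Funct. Anal. Appl. \textbf{19} (1985), 251--259.

\bibitem{BCCJM} T. J. Baird, P. Cornwell, G. Cox, C. Jones and R. Marangell, \emph{Generalized Maslov indices for non-Hamiltonian systems}, SIAM J. Math. Anal. \textbf{54} (2022), 1623--1668.

\bibitem{BG} J. Barge and \'E. Ghys, \emph{Cocycles d'Euler et de Maslov}, Math. Ann. \textbf{294} (1992), 235--265.

\bibitem{BOPW} V. L. Barutello, D. Offin, A. Portaluri and L. Wu, \emph{Sturm theory with applications in geometry and classical mechanics}, arXiv:2005.08034.

\bibitem{BH} G. Ben Simon and T. Hartnick, \emph{Invariant orders on Hermitian Lie groups}, J. Lie Theory \textbf{22} (2012), 437--463.

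\bibitem{Bohl} P. Bohl, \emph{\"Uber ein in der Theorie der s\"akularen St\"orungen vorkommendes Problem}, J. Reine Angew. Math. \textbf{135} (1909), 189--283.

\bibitem{Borel} A. Borel, \emph{Linear algebraic groups}, 2nd ed., Springer, 1991.

\bibitem{Corn} P. Cornwell, \emph{Opening the Maslov box for traveling waves in skew-gradient systems}, arXiv:1709.01908.

\bibitem{DS} A. Da Silva, \emph{Controllability of linear systems on solvable Lie groups}, SIAM J. Control Optim. \textbf{54} (2016), 372--390.

\bibitem{DM} L. van den Dries and C. Miller, \emph{Geometric categories and o-minimal structures}, Duke Math. J. \textbf{84} (1996), 497--540.

\bibitem{FKS} H. Furstenberg, H. Keynes and L. Shapiro, \emph{Prime flows in topological dynamics}, Israel J. Math. \textbf{14} (1973), 26--38.

\bibitem{GM} L. Gholizadeh and A. B. Mingarelli, \emph{The converse of Sturm's separation theorem}, arXiv:2109.06953.

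\bibitem{H22} P. Howard, \emph{Renormalized oscillation theory for regular linear non-Hamiltonian systems}, arXiv:2205.05516.

\bibitem{H23} P. Howard, \emph{Oscillation theory and instability of nonlinear waves}, arXiv:2301.07146.

\bibitem{Knapp} A. W. Knapp, \emph{Lie groups beyond an introduction}, 2nd ed., Birkh\"auser, 2002.

\bibitem{Kre} A. J. Krener, \emph{A generalization of Chow's theorem and the bang-bang theorem to nonlinear control problems}, SIAM J. Control \textbf{12} (1974), 43--52.

\bibitem{Pet} K. Petersen, \emph{On a series of cosecants related to a problem in ergodic theory}, Compositio Math. \textbf{26} (1973), 313--317.

\bibitem{PWY} A. Portaluri, L. Wu and R. Yang, \emph{A generalized index theory for non-Hamiltonian system}, arXiv:2301.06900.

\bibitem{RS} J. Robbin and D. Salamon, \emph{The Maslov index for paths}, Topology \textbf{32} (1993), 827--844.

\bibitem{SMS} L. A. B. San Martin and A. J. Santana, \emph{The homotopy type of Lie semigroups in semi-simple Lie groups}, Monatsh. Math. \textbf{136} (2002), 151--173.

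\bibitem{SMT} L. A. B. San Martin and P. A. Tonelli, \emph{Semigroup actions on homogeneous spaces}, Semigroup Forum \textbf{50} (1995), 59--88.

\bibitem{Yan} E. Yanagida, \emph{Standing pulse solutions in reaction-diffusion systems with skew-gradient structure}, J. Dynam. Differential Equations \textbf{14} (2002), 189--205.

\end{thebibliography}

\end{document}
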